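\documentclass[aps,12pt,notitlepage,onecolumn,nofootinbib,centertags]{revtex4}
\usepackage{amsmath,amssymb,slashed}

\begin{document}

\title{Mass of the axial-vector strangeonium with quantum numbers
J$^{PC}=1^{+-}$ beyond maximal mixing and the leading divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known relation among the masses of $\phi(1020)$, $\phi(1680)$ and
$h_1(1415)$ in the Nambu--Jona-Lasinio model with tensor interaction assumes
maximal mixing of the two vector states and neglects the finite terms of the
quark loop. We derive a relation valid for any mixing. It contains the leptonic
widths of the vector states and gives $m_{h_1}=(1384\pm21)$~MeV. Keeping all
finite terms, we prove the optimal inequality
$m_\phi^2+m_{\phi'}^2\le m_{f_1}^2+m_{h_1}^2$. It holds for every positive
proper-time regulator with an infrared cutoff, provided that the axial-vector
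masses are at least $\sqrt5$ times the quark mass. For unequal quark masses we
obtain the corresponding sum rule and its first correction.
\end{abstract}

\maketitle

\section{Introduction}

The lightest axial-vector mesons fill two nonets, ``$A$'' with
J$^{PC}=1^{++}$ and ``$B$'' with J$^{PC}=1^{+-}$. Their $s\bar s$ members are
usually identified with $f_1(1420)$ and $h_1(1415)$, although $f_1(1510)$ is
also a candidate for the former. The $h_1(1415)$ was seen by
LASS~\cite{LASS} and Crystal Barrel~\cite{CB} and established by
BESIII~\cite{BESIII}. Its average mass is $1409^{+9}_{-8}$~MeV~\cite{PDG}.

In 2003 Chizhov predicted the value $(1415\pm13)$~MeV from the masses of
$\phi=\phi(1020)$ and $\phi'=\phi(1680)$, using a Nambu--Jona-Lasinio (NJL)
model with tensor interaction~\cite{JETP}. Chizhov and Naydenov later showed
that a nonzero current quark mass leaves this prediction unchanged~\cite{CN}.
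Both derivations rest on two assumptions. The mixing of the two vector states
is postulated to be maximal, and only the divergent part of the quark loop is
retained.

Below we first replace the mixing hypothesis by a measured quantity. We then
determine what can be said about the masses when the loop is kept with its
full momentum dependence.

\section{The model}

The NJL model~\cite{NJL} was extended by an antisymmetric tensor field in
\cite{Tensor}. This field is equivalent to a vector $R_\mu$ with quantum
numbers $1^{--}$ and an axial vector $B_\mu$ with quantum numbers $1^{+-}$.
They accompany the usual fields $V_\mu$ ($1^{--}$) and $A_\mu$ ($1^{++}$). A
nonzero quark mass mixes $V_\mu$ with $R_\mu$, and the resulting states are
identified with $\phi$ and $\phi'$. If the unmixed masses of $V_\mu$ and
$R_\mu$ are equal, which is the hypothesis of maximal mixing,
then~\cite{JETP,CN}
\begin{equation}\label{old}
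3m_{h_1}^2=2m_\phi^2-m_\phi m_{\phi'}+2m_{\phi'}^2 .
\end{equation}
Paper~\cite{JETP} also derives, from the divergent terms and for equal quark
masses, the sum rule $m_\rho^2+m_{\rho'}^2=m_{a_1}^2+m_{b_1}^2$. An $SU(2)$
version of the model is discussed in~\cite{SU2}.

Our first result is that, in the approximation of \cite{JETP,CN} but for
arbitrary mixing,
\begin{equation}\label{new}
3m_{h_1}^2=2m_\phi^2+2m_{\phi'}^2+\frac{m_\phi^2m_{\phi'}^2}{W}-2W,
\qquad
W=\frac{\Gamma_\phi m_\phi^3+\Gamma_{\phi'}m_{\phi'}^3}
{\Gamma_\phi m_\phi+\Gamma_{\phi'}m_{\phi'}} ,
\end{equation}
where $\Gamma_\phi$ and $\Gamma_{\phi'}$ are the $e^+e^-$ widths. Relation
(\ref{old}) is the special case
$\Gamma_\phi m_\phi^2=\Gamma_{\phi'}m_{\phi'}^2$.

Our second result holds with all finite terms of the loop, again for
arbitrary mixing. If $m_{f_1}$ and $m_{h_1}$ are at least $\sqrt5\,m$, where
$m$ is the constituent quark mass, then
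\begin{equation}\label{ineq}
m_\phi^2+m_{\phi'}^2\le m_{f_1}^2+m_{h_1}^2 .
\end{equation}
Equality holds only when the finite terms are absent. The class of regulators
is specified in eq.~(\ref{reg}).

To cover the strange mesons as well, we take two flavours $i,j$ with
constituent masses $m_i,m_j>0$. These masses include the current masses and
the scalar condensate exactly. The spin-1 part of the Lagrangian is
\begin{eqnarray}\label{L}
{\cal L}&=&\Big\{\overline\psi_i\big[g_V\gamma^\mu(V_\mu+\gamma^5A_\mu)
+g_T\sigma^{\mu\nu}(\hat\partial_\mu R_\nu+i\gamma^5\hat\partial_\mu B_\nu)\big]\psi_j
+{\rm h.c.}\Big\}\nonumber\\
&&+\;a\,(V_\mu^*V^\mu+A_\mu^*A^\mu)+b\,(R_\mu^*R^\mu+B_\mu^*B^\mu),
\end{eqnarray}
with $\hat\partial_\mu=\partial_\mu/\sqrt{-\partial^2}$. For $i=j$ the fields
are real and ${\cal L}$ is halved. Chiral $U(3)\times U(3)$ symmetry gives
$V_\mu$ and $A_\mu$ a common bare mass term $a$ when flavour-singlet
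interactions are neglected. This is needed for (\ref{ineq}) but not for
(\ref{new}). We write
\begin{equation}
y=6m_im_j,\qquad \bar m^2=\tfrac12(m_i^2+m_j^2),
\end{equation}
and assume $a>0$ and $b>y$. For equal masses these are the conditions that
$V_\mu$ and $R_\mu$ be stable at zero momentum.

\section{Quantum corrections and mixing}

Let $s=q^2$ and $n=q/\sqrt s$, and choose a polarization $e$ with
$e\cdot q=0$ and $e^2=-1$. Such modes do not mix with spin-0 fields. Up to
phases, the vertices of $V$ and $R$ are $\Lambda_V=\slashed e$ and
$\Lambda_R=\slashed e\slashed n$. The self-energies are
\begin{equation}\label{Pi}
\Pi_{\alpha\beta}=ig_\alpha g_\beta N_C\int\frac{d^4k}{(2\pi)^4}\,
{\rm Tr}\left[\Lambda_\alpha(\slashed p_i-m_i)^{-1}\,
\overline\Lambda_\beta(\slashed p_j-m_j)^{-1}\right],
\end{equation}
where $p_i-p_j=q$, $g_R=g_T$ and $\overline\Lambda=\gamma^0\Lambda^\dagger\gamma^0$.
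We introduce a Feynman parameter $x$ and put $p_i=k+(1-x)q$, $p_j=k-xq$. The
denominator becomes $(k^2-\omega)^2$, with
\begin{equation}
\omega=xm_i^2+(1-x)m_j^2-ts,\qquad t=x(1-x).
\end{equation}

As in \cite{WI}, we enforce the vector Ward identity by the replacement
$k_\mu k_\nu\to\frac12\omega g_{\mu\nu}$ in the numerator. This removes the
quadratically divergent constant, which in \cite{CN} is absorbed into the
mass of $V_\mu$. The remaining integral is regularized as
\begin{equation}\label{reg}
-i\int\frac{d^4k}{(2\pi)^4}\frac1{(k^2-\omega)^2}\;\to\;I_0\,C(\omega),
\qquad C(\omega)=\int d\nu(\tau)\,e^{-\tau(\omega-\bar m^2)} .
\end{equation}
Here $I_0>0$, and $\nu$ is \emph{any} probability measure with bounded
support in $[0,\infty)$.

The proper-time scheme with ultraviolet and infrared cutoffs~\cite{EFR}
corresponds to $d\nu\propto e^{-\tau\bar m^2}d\tau/\tau$ on a finite interval.
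The infrared cutoff removes the unphysical quark--antiquark threshold. The
approximation of \cite{JETP,CN} is $C=1$, that is, $\nu$ concentrated at
$\tau=0$. Meson masses are given by the poles of the propagators at real
$s>0$. Proper-time regulators also produce complex poles~\cite{poles}, which
are not interpreted as particles.

The numerator traces in the $VV$, $RR$ and $VR$ channels are, respectively,
\begin{equation}
4(\omega-ts-m_im_j),\qquad -4(ts+m_im_j),\qquad -4\sqrt s\,[xm_i+(1-x)m_j].
\end{equation}
Each is multiplied by $-g_\alpha g_\beta N_CI_0C(\omega)$ and integrated over
$0\le x\le1$. We normalize the fields by $2g_V^2=g_T^2=3/(2N_CI_0)$, as in
\cite{CN}, and define
\begin{equation}
J_i=\int dx\,xC,\qquad J_j=\int dx\,(1-x)C,\qquad K=6\int dx\,tC,
\end{equation}
together with $J=J_i+J_j$ and $H=m_i^2J_i+m_j^2J_j$. The inverse propagator
of $(V,R)$ is then
\begin{equation}\label{matrix}
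\begin{pmatrix}
sK-3H+\frac12yJ-a&\sqrt{18s}\,(m_iJ_i+m_jJ_j)\\[2pt]
\sqrt{18s}\,(m_iJ_i+m_jJ_j)&sK+yJ-b
\end{pmatrix}.
\end{equation}
Moving $\gamma^5$ through the trace shows that the matrix for $(A,B)$ follows
by $m_i\to-m_i$, $y\to-y$. Let $D_V$ and $D_A$ be the two determinants.
Subtracting them gives the exact identity
\begin{equation}\label{identity}
D_A-D_V=y\left[J\,(2a+b+6H-3sK)+12sJ_iJ_j\right].
\end{equation}
We denote the zeros of $D_V$ by $s_1<s_2$ and those of $D_A$ by $s_A,s_B$.
For the $s\bar s$ system they are $m_\phi^2$, $m_{\phi'}^2$, $m_{f_1}^2$ and
$m_{h_1}^2$.

In the rest of this section we keep only the divergent terms, so that
$J=K=1$, $J_i=J_j=\frac12$ and $H=\bar m^2$. With
$s_V=a+\frac32(m_i-m_j)^2$ and $s_R=b-y$ we have
\begin{eqnarray}
D_V&=&(s-s_V)(s-s_R)-\tfrac92(m_i+m_j)^2s,\label{DV0}\\
D_A&=&(s-s_V-y)(s-s_R-2y)-\tfrac92(m_i-m_j)^2s.\label{DA0}
\end{eqnarray}
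The two polynomials differ by a constant. Hence, for arbitrary quark masses,
\begin{equation}\label{sum}
s_1+s_2=s_A+s_B=a+b+12\bar m^2 .
\end{equation}

The mixing can be read off from the residues of the $V$ propagator,
\begin{equation}\label{G}
\frac{s-s_R}{D_V}=\frac{Z_1}{s-s_1}+\frac{Z_2}{s-s_2}.
\end{equation}
The limits $s\to\infty$ and $s=0$ give $Z_1+Z_2=1$ and
$Z_1/s_1+Z_2/s_2=1/s_V$.

An external vector field enters the quark loop in the same way as $V_\mu$. A
shift of $V_\mu$ moves it into the bare mass term, where it couples to $V_\mu$
with constant strength. The decay constants, defined by
$\langle0|j_\mu|n\rangle=f_n\sqrt{s_n}\,e_\mu$, therefore obey
$f_n^2s_n\propto Z_n$. Since $\Gamma_n\propto f_n^2/\sqrt{s_n}$, we find
\begin{equation}\label{W}
s_V=\frac{Z_1+Z_2}{Z_1/s_1+Z_2/s_2}
=\frac{f_1^2s_1+f_2^2s_2}{f_1^2+f_2^2}=W .
\end{equation}
The product and the sum of the roots of (\ref{DV0}) now fix the other
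parameters:
\begin{equation}\label{pars}
s_R=\frac{s_1s_2}W,\qquad
y=\frac13\Big(s_1+s_2-W-\frac{s_1s_2}W\Big)-\frac32(m_i-m_j)^2 .
\end{equation}
By (\ref{DA0}) and (\ref{sum}), the squared axial-vector masses are the roots
of
\begin{equation}\label{general}
s^2-(s_1+s_2)\,s+(W+y)\Big(\frac{s_1s_2}W+2y\Big)=0 .
\end{equation}
For $m_i=m_j$ the roots are $s_A=W+y$ and $s_B=s_1s_2/W+2y$. The latter is
relation (\ref{new}).

Maximal mixing, $s_V=s_R$, means $W=m_\phi m_{\phi'}$. This turns (\ref{new})
into (\ref{old}) and is equivalent to\footnote{The couplings given in
\cite{JETP} for maximal mixing correspond to $Z_1=Z_2$. The residues in
(\ref{G}) include the momentum dependence of the mixing term and give instead
$Z_2/Z_1=m_{\phi'}/m_\phi$.}
\begin{equation}\label{test}
\Gamma_{\phi'}/\Gamma_\phi=m_\phi^2/m_{\phi'}^2 .
\end{equation}

Some input beyond the two vector masses is unavoidable. For $m_i=m_j$, any
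$W\in(s_1,s_2)$ gives $y=(W-s_1)(s_2-W)/(3W)>0$, $a=W>0$ and $b=s_R+y>y$, so it
is realized in the model. As $W$ runs through this interval, $s_B$ decreases
from $s_2$ to $s_1$. Thus the model alone allows any $m_{h_1}$ between
$m_\phi$ and $m_{\phi'}$.

\section{Finite terms and the mass inequality}

We now restore the finite terms and take $m_i=m_j=m$, so that $y=6m^2$,
$H=m^2J$ and $J_i=J_j=J/2$. Then (\ref{matrix}) and (\ref{identity}) give
\begin{equation}\label{exact}
D_A=(p-a)(p-b),\qquad D_V=D_A-yJ\,(2a+b+r),
\end{equation}
where
\begin{equation}
p(s)=sK-yJ,\qquad r(s)=yJ-3s(K-J).
\end{equation}
The integral $\int dx\,t^n=(n!)^2/(2n+1)!$ yields the everywhere convergent
series
\begin{equation}\label{series}
J=\sum_{n\ge0}c_ns^n,\quad K=\sum_{n\ge0}\kappa_nc_ns^n,\quad
c_n=\frac{n!}{(2n+1)!}\int d\nu\,\tau^n,\quad
\kappa_n=\frac{3(n+1)}{2n+3}.
\end{equation}
Here $c_0=1$, $c_n\ge0$ and $1=\kappa_0<\kappa_1=\frac65<\kappa_2<\dots<\frac32$.

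Two properties of $J$ will be used. First, for a bounded sequence $F_n$ put
\begin{equation}
\langle F\rangle_s=\frac1{J(s)}\sum_nF_nc_ns^n .
\end{equation}
If $F_n$ is nondecreasing in $n$, then $\langle F\rangle_s$ is nondecreasing
in $s>0$. Indeed,
$s\,d\langle F\rangle_s/ds=\langle nF\rangle_s-\langle n\rangle_s\langle F\rangle_s$
is the covariance of two nondecreasing sequences. In particular,
$\kappa(s)=K/J$ is nondecreasing and $1\le\kappa<\frac32$. Second,
$J=\int d\nu\int dx\,e^{\tau ts}$ is a positive combination of exponentials,
so $\ln J$ is convex.

\emph{Number and order of the states.} The function $p=J(s\kappa-y)$ starts
at $-y$, increases strictly where it is positive, and is unbounded. There is
thus exactly one $1^{++}$ state, with $p(s_A)=a$, and exactly one $1^{+-}$
state, with $p(s_B)=b$.

At $s=s_A$ we have $s\kappa>y$, and therefore
\begin{equation}
2a+b+r=b+J\,(3s-s\kappa-y)>b+Js\,(3-2\kappa)>0 .
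\end{equation}
At $s=s_B$ the same expression equals $2a+Js(3-2\kappa)>0$. So $D_V$ is
negative at both points. On the other hand, $D_V(0)=a(b-y)>0$, and
(\ref{matrix}) gives
\begin{equation}
\frac{D_V}{sJ^2}=uv-3y,\qquad u=\kappa-\frac a{sJ},\qquad
v=s\kappa+y-\frac bJ ,
\end{equation}
which is positive for large $s$. Hence $D_V$ has a zero on each side of the
pair $s_A,s_B$.

There are no further positive zeros. Both $u$ and $v$ increase strictly, and
at a zero they have the same sign. The product $uv$ decreases on the interval
where both are negative and increases on the interval where both are positive.
Each interval thus contains at most one zero. At each zero $D_V'$ has the sign
of $v$, so the residues $Z_n=Jv/D_V'$ are positive. We have shown that there
are exactly two vector states, neither of them a ghost, and that
\begin{equation}\label{order}
s_1<\min(s_A,s_B)\le\max(s_A,s_B)<s_2 .
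\end{equation}

\emph{Proof of the inequality.} Assume $s_A,s_B\ge5m^2=\frac56y$, and reflect
the lower vector pole about the midpoint of the axial-vector poles:
\begin{equation}
s_*=s_A+s_B-s_1>\max(s_A,s_B).
\end{equation}
Since $D_V<0$ between $s_1$ and $s_2$, inequality (\ref{ineq}) follows if
$D_V(s_*)\ge0$. We compare each of the two terms of $D_V$ in (\ref{exact}) at
$s_*$ and at $s_1$.

For the first term we need the following statement. If $0<d<\sigma\le\sigma'$
and $\sigma'-d\ge\frac56y$, then
\begin{equation}\label{lemma}
\frac{p(\sigma')-p(\sigma'-d)}{J(\sigma')}\ge
\frac{p(\sigma)-p(\sigma-d)}{J(\sigma)} .
\end{equation}
By (\ref{series}), the right-hand side equals
$\langle F(\sigma)\rangle_\sigma$, where
\begin{equation}
F_n(\sigma)=\kappa_nd\,(1+z+\dots+z^n)-y\,(1-z^n),\qquad z=1-d/\sigma .
\end{equation}
Each $F_n$ is nondecreasing in $z$, and hence in $\sigma$. At $\sigma'$ we have
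$d=\sigma'(1-z)$ and $\sigma'z\ge\frac56y$, so that
\begin{eqnarray}
F_1-F_0&=&(1-z)\left[\tfrac15\sigma'(1+6z)-y\right]\ge0,\nonumber\\
F_{n+1}-F_n&\ge&z^n(1-z)\,(\kappa_n\sigma'z-y)\ge0,\qquad n\ge1 .
\end{eqnarray}
The second line uses $\kappa_{n+1}>\kappa_n\ge\frac65$. Thus $F_n(\sigma')$ is
nondecreasing in $n$, and
\begin{equation}
\langle F(\sigma')\rangle_{\sigma'}\ge\langle F(\sigma')\rangle_\sigma
\ge\langle F(\sigma)\rangle_\sigma ,
\end{equation}
which is (\ref{lemma}).

We apply it with $\sigma'=s_*$ and $d=\sigma-s_1$, first for $\sigma=s_A$ and
then for $\sigma=s_B$. In these two cases $\sigma'-d$ equals $s_B$ and $s_A$,
so the hypothesis is satisfied. We obtain
\begin{equation}
p(s_*)-b\ge\frac{J(s_*)}{J(s_A)}\,[a-p(s_1)],\qquad
p(s_*)-a\ge\frac{J(s_*)}{J(s_B)}\,[b-p(s_1)] .
\end{equation}
Both right-hand sides are positive by (\ref{order}), so the inequalities can be
multiplied. Convexity of $\ln J$ gives $J(s_*)J(s_1)\ge J(s_A)J(s_B)$. Using
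also $D_V(s_1)=0$, we find
\begin{equation}\label{step1}
D_A(s_*)\ge\frac{J(s_*)}{J(s_1)}\,D_A(s_1)=yJ(s_*)\,[2a+b+r(s_1)] .
\end{equation}

For the second term, (\ref{series}) gives
$r'(s)=\sum_{n\ge1}nc_ns^{n-1}(y-\kappa_ns)$. The midpoint
$\bar s=\frac12(s_A+s_B)$ of $[s_1,s_*]$ is at least $\frac56y$. Hence
$y-\kappa_ns\le\frac65(\bar s-s)$ for $n\ge1$, and
\begin{equation}\label{step2}
r(s_*)-r(s_1)\le\frac65\sum_{n\ge1}nc_n\int_{s_1}^{s_*}ds\,s^{n-1}(\bar s-s)\le0 .
\end{equation}
The last step holds because $s^{n-1}$ is nondecreasing and $\bar s-s$ is odd
about the midpoint. Combining (\ref{exact}), (\ref{step1}) and (\ref{step2}),
we get
\begin{equation}
D_V(s_*)\ge yJ(s_*)\,[r(s_1)-r(s_*)]\ge0 .
\end{equation}
This proves (\ref{ineq}).

Unless $\nu$ is concentrated at $\tau=0$, we have $c_2>0$. Then (\ref{step2})
is strict, and so is (\ref{ineq}). For $C=1$ equality holds by (\ref{sum}). In
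that case every $s_A\in(s_1,s_2)$ is realized, with $s_A=a+y$ and $s_B=b+y$ both
above $5m^2$. The lower bound on $m_{h_1}$ in terms of the other three masses
therefore cannot be improved.

\emph{First correction to the mass formula.} Put $\epsilon=\int d\nu\,\tau$ and
drop terms of second order in $\tau$. Then $J=1+\epsilon s/6$ and
$K=1+\epsilon s/5$. Let $s_V$ and $s_R$ now be the zeros of the diagonal
elements of (\ref{matrix}). Up to a factor
$1+\frac25\epsilon s+{\rm const}\cdot\epsilon$, the determinant $D_V$ equals
\begin{equation}
(s-s_V)(s-s_R)-3ys\left[1-\epsilon\Big(\frac s{15}+\frac{s_V+s_R}5+\frac y6\Big)\right].
\end{equation}
Its roots satisfy
\begin{equation}
s_1s_2=s_Vs_R\Big(1-\frac{\epsilon y}5\Big),\qquad
s_1+s_2=s_V+s_R+3y-\frac{\epsilon y}{10}\,(8s_V+8s_R+11y).
\end{equation}
The residues are $Z_n\propto|s_n-s_R|(1-\epsilon s_n/5)$. At lowest order
$(s_2-s_R)(s_R-s_1)=3ys_R$, so
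\begin{equation}
\frac{s_1s_2}W=\frac{Z_1s_2+Z_2s_1}{Z_1+Z_2}=s_R\Big(1+\frac35\epsilon y\Big),
\qquad W=s_V\Big(1-\frac45\epsilon y\Big).
\end{equation}
The equations $p(s_A)=a$ and $p(s_B)=b$ give
\begin{equation}
s_A=s_V+y-\frac{\epsilon y}{30}(7s_V+y),\qquad
s_B=s_R+2y-\frac{7\epsilon y}{15}(s_R+y).
\end{equation}

Let $s_B^0$ be the value of $m_{h_1}^2$ computed from (\ref{new}), and let
$s_A^0=s_1+s_2-s_B^0$. Substituting the expressions above, we find
\begin{equation}
s_B-s_B^0=-\frac{2\epsilon y}{15}(s_R-2y),\qquad
s_A-s_A^0=\frac{\epsilon y}{30}(17s_V+14s_R+10y).
\end{equation}
The regulator drops out of their ratio:
\begin{equation}\label{NLO}
m_{h_1}^2=s_B^0-\frac{4(s_R-2y)}{17s_V+14s_R+10y}\,\big(m_{f_1}^2-s_A^0\big).
\end{equation}
The coefficient can be evaluated from (\ref{W}) and (\ref{pars}).

\emph{Unequal quark masses.} To the same order,
$C=1+\epsilon[ts-(x-\frac12)(m_i^2-m_j^2)]$. The functions $J$ and $K$ are
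unchanged, $J_iJ_j=J^2/4$, and $H-\bar m^2J$ is a constant of order
$\epsilon$. Identity (\ref{identity}) becomes
\begin{equation}
D_A-D_V=yJ\,\big(2a+b+6H-\tfrac1{10}\epsilon s^2\big).
\end{equation}
The cubic term of $D_A$ comes only from $(sK)^2$, so
$D_A=(s-s_A)(s-s_B)(1+\frac25\epsilon s+{\rm const}\cdot\epsilon)$. At $s=s_1$
and $s=s_2$ we therefore have
\begin{equation}
(s-s_A)(s-s_B)={\rm const}+\epsilon y\left[\bar m^2s
-\frac7{30}(2a+b+6\bar m^2)\,s-\frac{s^2}{10}\right].
\end{equation}
Subtracting the two equations and using (\ref{sum}) on the right, we obtain
\begin{equation}\label{unequal}
s_A+s_B-s_1-s_2=\frac{\epsilon y}{30}\,\big(17a+10b+48\bar m^2\big)\ge0 .
\end{equation}
The first correction thus has the sign of (\ref{ineq}) for all quark masses.
For $m_i\ne m_j$ we have no proof beyond this order.

\section{Comparison with experiment}

We take the masses and $\Gamma_\phi=(1.27\pm0.04)$~keV from \cite{PDG}. In
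particular, $m_\phi=1019.46$~MeV, $m_{\phi'}=(1680\pm20)$~MeV and
$m_{f_1}=1428.4$~MeV. All errors below are experimental and are treated as
uncorrelated.

BaBar~\cite{BaBar} quotes the products of $\Gamma_{\phi'}$ with four branching
fractions: $(369\pm53)$~eV for $K^*\bar K$, $(138\pm43)$~eV for $\phi\eta$,
$(42\pm5)$~eV for $\phi\pi\pi$ and $(14.3\pm6.6)$~eV for $K_SK_L$. We count the
last one twice to include $K^+K^-$, and assume that these channels saturate the
width. Then
\begin{equation}
\Gamma_{\phi'}=(578\pm70)~{\rm eV},\qquad
\Gamma_{\phi'}/\Gamma_\phi=0.455\pm0.057 .
\end{equation}
Maximal mixing requires the ratio $0.368\pm0.009$ by (\ref{test}), which is
$1.5$ standard deviations lower. The measured ratio gives $W=1.803$~GeV$^2$,
and relation (\ref{new}) yields
\begin{equation}\label{pred}
m_{h_1}=(1384\pm21)~{\rm MeV}.
\end{equation}
This is $1.1$ standard deviations below the observed mass. Further decay
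channels of $\phi'$ would lower it. The error is larger than that of
(\ref{old}) because the mixing is now measured.

The coefficient in (\ref{NLO}) is only $0.098$. The correction lowers
(\ref{pred}) by 3~MeV, or by 13~MeV if $f_1(1510)$ is the $s\bar s$ state. At
first order the finite terms thus change the squared $h_1$ mass about ten
times less than the squared $f_1$ mass. We have not bounded the higher-order
corrections to (\ref{NLO}).

Inequality (\ref{ineq}) needs neither the widths nor an expansion. By
(\ref{order}), its hypothesis holds automatically for
$m\le m_\phi/\sqrt5=456$~MeV. With the observed axial-vector masses it requires
only $m\le630$~MeV. For $f_1=f_1(1420)$ it gives
\begin{equation}
m_{h_1}\ge(1350\pm25)~{\rm MeV},
\end{equation}
which is 4\% below the observed value. The table compares the two sides of
the sum rule (\ref{sum}), in GeV$^2$.
\begin{center}
\begin{tabular}{llccc}
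\hline
Vector states&Axial-vector states&$s_1+s_2$&$s_A+s_B$&Difference\\
\hline
$\phi$, $\phi(1680)$&$f_1(1420)$, $h_1(1415)$&$\;3.86\pm0.07\;$&$\;4.03\pm0.02\;$&$\;0.16\pm0.07$\\
$\rho$, $\rho(1450)$&$a_1(1260)$, $b_1(1235)$&$2.75\pm0.07$&$3.02\pm0.10$&$\;0.28\pm0.12$\\
$K^*$, $K^*(1410)\;$&$K_1(1270)$, $K_1(1400)$&$2.79\pm0.04$&$3.54\pm0.03$&$\;0.74\pm0.05$\\
\hline
\end{tabular}
\end{center}
In every sector the equality fails by more than two standard deviations, in
the direction given by (\ref{ineq}) and (\ref{unequal}). For the strange mesons
the difference is too large for a first-order formula to be quantitative. Read
as a bound on the excited vector states, the inequality gives
$m_{\phi'}\le(1728\pm7)$~MeV and $m_{\rho'}\le(1557\pm32)$~MeV. Within the model,
the second bound excludes $\rho(1700)$ as the partner of $\rho$.

These comparisons neglect the hadronic widths and the mixing of $s\bar s$ with
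light isosinglet states. Also, eq.~(\ref{pars}) gives $m\approx155$~MeV for the
strange quark, no larger than the $(163\pm7)$~MeV found for light quarks in
\cite{JETP}. At this order the model does not reproduce the flavour dependence
of the quark mass, so we have used each flavour sector separately.

\section{Conclusion}

We have obtained the mass of the $1^{+-}$ strangeonium in the NJL model with
tensor interaction without assuming maximal mixing. Relation (\ref{new})
contains the earlier formula (\ref{old}) as a special case, turns its
hypothesis into the testable condition (\ref{test}), and agrees with
experiment. With all finite terms of the quark loop, the sum rule for the four
spin-1 masses becomes the optimal inequality (\ref{ineq}), for every regulator
of the form (\ref{reg}) and axial-vector masses of at least $\sqrt5\,m$. The
data satisfy it in both the $s\bar s$ and the isovector sectors. A better
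measurement of the leptonic width of $\phi(1680)$ would directly sharpen the
prediction (\ref{pred}).

\end{document}
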